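\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Pw}{\mathbb P_{\omega^\perp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\title[Well-posedness of the homogeneous Kolmogorov-Vicsek model]{A short proof of global well-posedness for the spatially homogeneous Kolmogorov-Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Figalli, Kang and Morales on existence, uniqueness, Wasserstein stability and exponential relaxation for the spatially homogeneous Kolmogorov-Vicsek model. Solutions are built by freezing the mean direction on small time intervals, and are compared by a two-point maximum principle. The singular force is never regularized. The proofs work in every dimension $d\ge2$, and well-posedness holds for every initial probability measure with nonzero flux.
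\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{main}
\begin{aligned}
&\partial_t\rho=\Delta\rho-\nabla\cdot\big(\rho\,\Pw\Omega_\rho\big),\\
&\Omega_\rho=\frac{J_\rho}{|J_\rho|},\qquad J_\rho=\int_{\Sp}\omega\,\rho\,d\omega,
\end{aligned}
\end{equation}
for the distribution $\rho(t,\omega)$ of the orientations $\omega\in\Sp$ of a population of self-propelled particles. All differential operators are those of the sphere, $\Pw=\mathrm{Id}-\omega\otimes\omega$, and $d\omega$ is the uniform measure, normalized to have mass one. The drift turns each particle towards the mean direction $\Omega_\rho$. It is singular where the flux $J_\rho$ vanishes, and the flux is not conserved.

Equation \eqref{main} is the homogeneous case of the kinetic model that Degond and Motsch \cite{DM} associated with the dynamics of Vicsek et al.\ \cite{Vicsek}. For versions with a nonsingular force, the mean-field limit is proved in \cite{BCC}, and well-posedness and phase transitions are studied in \cite{FL,DFL}. Gamba and Kang \cite{GK} constructed solutions of the singular inhomogeneous model, assuming a priori that the flux does not vanish.

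Figalli, Kang and Morales \cite{FKM} proved that, for $d\ge3$ and data of finite entropy and nonzero flux, \eqref{main} has a unique global weak solution, which is stable in Wasserstein distance for short times and converges exponentially to equilibrium. They regularize $\Omega_\rho$, compute the Wasserstein Hessian of the regularized free energy, run a minimizing movement scheme, and remove the regularization. Their uniqueness proof uses the large time behavior. Kang and Morales \cite{KM} treated $d=2$, with a rate depending on the datum, and gave another uniqueness argument based on energy estimates and parabolic regularity. Briant, Diez and Merino-Aceituno \cite{BDM} developed a fixed point theory for a large class of Vicsek equations with data in $L^1\cap L^p$, $p\ge2$, which gives global solutions in the homogeneous case.

Our aim is to recover the three theorems of \cite{FKM} from standard facts on linear diffusions. If $\Omega_\rho$ is replaced by a fixed unit vector $u$, then \eqref{main} becomes a linear equation whose equilibrium is the Fisher-von Mises distribution
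\[
M_u(\omega)=Z^{-1}e^{u\cdot\omega},\qquad Z=\int_{\Sp}e^{u\cdot\omega}\,d\omega .
\]
The choice $u=\Omega_\rho$ maximizes $u\cdot J_\rho$, and therefore minimizes the relative entropy $H(\rho\,|\,M_u)$. We follow the linear equation for a short time, reset $u$ to the current mean direction, and repeat. A reset can only improve the lower bound on $u\cdot J_\rho$ and the upper bound on $H(\rho\,|\,M_u)$. Hence the linear estimates hold along the whole scheme with no error terms, and one passage to the limit gives a global solution, its regularity and the decay of its entropy. Uniqueness and stability come from a single maximum principle for the adjoint equation, which applies to all measure-valued solutions. We need no optimal maps, no calculus in Wasserstein space, and no continuation argument based on the long time behavior.

Several ingredients are borrowed. The differential inequality for the flux, the use of a logarithmic Sobolev inequality, and the integration of $\frac{d}{dt}J_\rho$ to find the limiting direction come from \cite{FKM}. Freezing a coefficient is a classical device. Here it resembles alternating minimization of a relative entropy \cite{CT,NH}, which is combined with logarithmic Sobolev inequalities in \cite{CJ}. Kantorovich duality together with doubling of variables is the method of Natile, Peletier and Savar\'e \cite{NPS} for linear Fokker-Planck equations in $\R^d$. Moving two points in parallel is the analytic form of the Kendall-Cranston coupling \cite{Kendall,Cranston}; see also \cite{AC}. What we add is the observation that these tools fit the singular equation \eqref{main} directly.

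Section 2 lists the classical facts we use and states the results. Solutions are constructed in Section 3, and their convergence is proved in Section 4. Section 5, which is independent of Sections 3 and 4, contains uniqueness and stability.

\section{Preliminaries and Main results}

\subsection{Probability measures on the sphere}
The set $\cP$ of probability measures on $\Sp$ is compact for weak convergence. We identify an absolutely continuous measure with its density. Integrals without a domain are over $\Sp$.

The quadratic Wasserstein distance $W_2$, defined with the geodesic distance $\dist$, metrizes weak convergence. Kantorovich duality \cite[Theorem 5.10]{Villani} states that
\begin{equation}\label{dual}
W_2^2(\mu,\nu)=\sup\Big\{\int f\,d\mu+\int g\,d\nu\ :\ f(x)+g(y)\le\dist(x,y)^2\ \text{ for all }x,y\Big\},
\end{equation}
where $f,g$ are continuous. By uniform approximation from below they may be taken smooth. Since a chord is shorter than its arc, integrating $x-y$ against an optimal coupling gives
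\begin{equation}\label{JW}
|J_\mu-J_\nu|\le W_2(\mu,\nu).
\end{equation}

The relative entropy and the relative Fisher information are
\[
H(\mu\,|\,\nu)=\int\mu\log\frac{\mu}{\nu}\,d\omega,\qquad
I(\mu\,|\,\nu)=\int\Big|\nabla\log\frac{\mu}{\nu}\Big|^2\mu\,d\omega .
\]
Here $\nu$ is a smooth positive probability density, and entropies are $+\infty$ if $\mu$ has no density. The function $H(\cdot\,|\,\nu)$ is weakly lower semicontinuous, and Pinsker's inequality reads $\|\mu-\nu\|_{L^1}^2\le2H(\mu\,|\,\nu)$. Set
\[
\cH(\mu):=\int\mu\log\mu\,d\omega-|J_\mu|+\log Z .
\]
This functional is also weakly lower semicontinuous. If $J_\mu\ne0$ and $u\in\Sp$, then
\begin{equation}\label{reset}
H(\mu\,|\,M_u)=\cH(\mu)+|J_\mu|-u\cdot J_\mu=\cH(\mu)+\tfrac12|J_\mu|\,|u-\Omega_\mu|^2 .
\end{equation}
In particular $0\le\cH(\mu)\le H(\mu\,|\,M_u)$, and the second inequality is an equality for $u=\Omega_\mu$.

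\subsection{Formulas for the calculus on the sphere}
For $u\in\Sp$ let
\[
L_u\varphi:=\Delta\varphi+u\cdot\nabla\varphi=M_u^{-1}\nabla\cdot(M_u\nabla\varphi).
\]
A linear function $v\cdot\omega$ has gradient $\Pw v$ and Hessian $-(v\cdot\omega)\mathrm{Id}$. Applying $L_u$ to each coordinate, we get $L_u\omega=-(d-1)\omega+\Pw u$. Consequently
\begin{equation}\label{Lomega}
u\cdot L_u\omega\ge-(d-1)\,u\cdot\omega,\qquad |L_u\omega|\le d,\qquad \int (L_u\omega)\,M_u\,d\omega=0 .
\end{equation}
By symmetry $J_{M_u}=c\,u$, where $c=Z^{-1}\int\omega_1\sinh\omega_1\,d\omega>0$. Finally, for nonzero $p,q\in\R^d$,
\begin{equation}\label{unit}
|p|\,|q|\,\Big|\frac p{|p|}-\frac q{|q|}\Big|^2=|p-q|^2-(|p|-|q|)^2\le|p-q|^2 .
\end{equation}

\subsection{Linear diffusions}
We use two standard existence results.

First, fix $u\in\Sp$ and $\mu\in\cP$. The heat kernel of the weighted manifold $(\Sp,M_u\,d\omega)$ gives a weakly continuous curve $\sigma(t)=S^u_t\mu$ in $\cP$, with $\sigma(0)=\mu$, which is smooth and positive for $t>0$ and solves $\partial_t\sigma=\Delta\sigma-\nabla\cdot(\sigma\,\Pw u)$; see \cite[Chapters 7 and 8]{Grigoryan}. The Markov operators $S_t^u$ fix $M_u$. Jensen's inequality and an integration by parts thus give, for $t>0$,
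\begin{equation}\label{linear}
H(\sigma(t)\,|\,M_u)\le H(\mu\,|\,M_u),\qquad \frac d{dt}H(\sigma(t)\,|\,M_u)=-I(\sigma(t)\,|\,M_u).
\end{equation}

Second, a linear uniformly parabolic equation on a closed manifold, with smooth coefficients and smooth datum, has a smooth solution \cite[Section 7]{HP}. Thus, if $u:[0,T]\to\Sp$ and $f_T$ are smooth, there is $f\in C^\infty([0,T]\times\Sp)$ with
\begin{equation}\label{backward}
\partial_tf+L_{u(t)}f=0,\qquad f(T)=f_T .
\end{equation}

\subsection{Main results}
A \emph{weak solution} of \eqref{main} is a weakly continuous curve $\rho:[0,\infty)\to\cP$ such that
\begin{equation}\label{weak}
\int\varphi\,d\rho(s)-\int\varphi\,d\rho(t)=\int_t^s\!\!\int L_{\Omega_{\rho(r)}}\varphi\,d\rho(r)\,dr
\end{equation}
for all $\varphi\in C^\infty(\Sp)$ and $0\le t<s$. The value assigned to $\Omega_\rho$ when $J_\rho=0$ will be irrelevant, by Lemma \ref{lem-flux}. Throughout, $d\ge2$.

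\begin{theorem}[Existence and uniqueness]\label{thm-exist}
For each $\rho_0\in\cP$ with $J_{\rho_0}\ne0$ there is exactly one weak solution with $\rho(0)=\rho_0$. It satisfies
\begin{equation}\label{flux}
|J_{\rho(t)}|\ge|J_{\rho_0}|\,e^{-(d-1)t}\qquad\text{for all }t\ge0 .
\end{equation}
If $\int\rho_0\log\rho_0\,d\omega<\infty$, then each $\rho(t)$ has a density and $\rho\in L^2_{loc}([0,\infty),W^{1,1}(\Sp))$.
\end{theorem}

\begin{theorem}[Convergence to steady state]\label{thm-converge}
Let $J_{\rho_0}\ne0$ and $\int\rho_0\log\rho_0\,d\omega<\infty$, and set
\[
\kappa:=\max\Big\{\frac{d-1}{e^2},\,d-3\Big\}\ \ge\ \frac{2(d-2)}{e^2}.
\]
There are $\Omega_\infty\in\Sp$ and a constant $C$, the latter depending only on $d$, such that for all $t\ge0$,
\[
\|\rho(t)-M_{\Omega_\infty}\|_{L^1}\le C\sqrt{\cH(\rho_0)}\,e^{-\kappa t}\le C\Big(\int\rho_0\log\rho_0\,d\omega+1\Big)e^{-\frac{2(d-2)}{e^2}t}.
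\]
\end{theorem}

\begin{theorem}[Stability in Wasserstein distance]\label{thm-stable}
Any two weak solutions $\rho,\bar\rho$ whose initial data have nonzero flux satisfy, for all $t\ge0$,
\begin{equation}\label{stab}
W_2(\rho(t),\bar\rho(t))\le\exp\bigg((3-d)t+\int_0^t\frac{ds}{\sqrt{|J_{\rho(s)}|\,|J_{\bar\rho(s)}|}}\bigg)W_2(\rho_0,\bar\rho_0).
\end{equation}
If $W_2(\rho_0,\bar\rho_0)\le|J_{\rho_0}|/16$, then, with $\lambda:=(1+2/|J_{\rho_0}|)-(d-2)$,
\[
W_2(\rho(t),\bar\rho(t))\le e^{\lambda t}\,W_2(\rho_0,\bar\rho_0)\qquad\text{for }0\le t\le\frac1{2(d-1)}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.3 of \cite{FKM}, in the numbering of the arXiv version. That paper uses the unnormalized surface measure, which lowers $\int\rho_0\log\rho_0\,d\omega$ by $\log|\Sp|$. With that convention the factor $\int\rho_0\log\rho_0\,d\omega+1$ can fail to be positive. Whenever it is positive, the change is absorbed by a constant $C$ depending on $\rho_0$, as allowed there.
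\end{remark}

\section{Existence}\label{sec-exist}

Fix $\rho_0\in\cP$ with $J_{\rho_0}\neq0$.

\subsection{Freezing the direction}
Given $\tau>0$, put $t_n=n\tau$ and $\rho^\tau(0)=\rho_0$, and define recursively
\begin{equation}\label{scheme}
u_n:=\Omega_{\rho^\tau(t_n)},\qquad \rho^\tau(t):=S^{u_n}_{t-t_n}\rho^\tau(t_n)\quad\text{for }t\in[t_n,t_{n+1}].
\end{equation}
We write $u^\tau(t)=u_n$ for $t\in[t_n,t_{n+1})$.

\begin{lemma}\label{lem-scheme}
The scheme is defined for all times, $\rho^\tau$ satisfies \eqref{flux}, and
\begin{equation}\label{energy}
\cH(\rho^\tau(t))+\int_0^tI(\rho^\tau(s)\,|\,M_{u^\tau(s)})\,ds\le\cH(\rho_0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $J_{\rho^\tau(t_n)}\ne0$, and let $t\in[t_n,t_{n+1}]$. By \eqref{Lomega}, the function $j(t)=u_n\cdot J_{\rho^\tau(t)}$ satisfies $j'\ge-(d-1)j$. Since $j(t_n)=|J_{\rho^\tau(t_n)}|$, we obtain
\[
|J_{\rho^\tau(t)}|\ge j(t)\ge e^{-(d-1)(t-t_n)}|J_{\rho^\tau(t_n)}|>0 .
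\]
By \eqref{reset} and \eqref{linear},
\[
\cH(\rho^\tau(t))+\int_{t_n}^tI(\rho^\tau(s)\,|\,M_{u_n})\,ds\le H(\rho^\tau(t_n)\,|\,M_{u_n})=\cH(\rho^\tau(t_n)).
\]
Induction on $n$ proves the lemma.
\end{proof}

\subsection{Proof of the existence in Theorem \ref{thm-exist}}
By construction, for smooth $\varphi$,
\begin{equation}\label{weak-tau}
\int\varphi\,d\rho^\tau(s)-\int\varphi\,d\rho^\tau(t)=\int_t^s\!\!\int L_{u^\tau(r)}\varphi\,d\rho^\tau(r)\,dr .
\end{equation}
So $t\mapsto\int\varphi\,d\rho^\tau(t)$ is Lipschitz, uniformly in $\tau$. Apply the Arzel\`a-Ascoli theorem to a countable family of smooth functions dense in $C(\Sp)$. Along a sequence $\tau\to0$, the curves $\rho^\tau$ converge weakly, locally uniformly in time, to a weakly continuous curve $\rho$ in $\cP$. In particular $J_{\rho^\tau}\to J_\rho$ locally uniformly. Hence $\rho$ satisfies \eqref{flux}, and $u^\tau\to\Omega_\rho$ locally uniformly. By dominated convergence, \eqref{weak-tau} becomes \eqref{weak}.

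Assume now that $\cH(\rho_0)<\infty$. By \eqref{energy} and lower semicontinuity, $\cH(\rho(t))<\infty$, so $\rho(t)$ has a density. As $|\nabla\log M_u|\le1$, every smooth positive probability density $\sigma$ satisfies $4\|\nabla\sqrt\sigma\|_{L^2}^2\le2I(\sigma\,|\,M_u)+2$. Thus \eqref{energy} and Fatou's lemma yield
\[
\int_0^T\liminf_{\tau\to0}\,4\|\nabla\sqrt{\rho^\tau(t)}\|_{L^2}^2\,dt\le2\cH(\rho_0)+2T .
\]
Take a time $t$ at which the integrand is finite, and a subsequence realizing the lower limit. By Rellich's theorem we may assume that $\sqrt{\rho^\tau(t)}$ converges weakly in $H^1$ and strongly in $L^2$. Its square then converges in $L^1$, so the limit is $\sqrt{\rho(t)}$. Therefore
\[
\|\nabla\rho(t)\|_{L^1}^2\le4\|\nabla\sqrt{\rho(t)}\|_{L^2}^2\le\liminf_{\tau\to0}\,4\|\nabla\sqrt{\rho^\tau(t)}\|_{L^2}^2,
\]
and $\rho\in L^2((0,T),W^{1,1}(\Sp))$ for every $T$. \qed

\section{Convergence towards equilibrium}

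Here $\cH(\rho_0)<\infty$ and $\rho$ is the solution just constructed. Section \ref{sec-unique} shows that there is no other.

A probability density $\nu$ satisfies $\mathrm{LSI}(k)$ if $2kH(\sigma\,|\,\nu)\le I(\sigma\,|\,\nu)$ for all smooth positive probability densities $\sigma$. The following facts are classical; see \cite[Chapter 5]{BGL}.
\begin{itemize}
\item[(a)] The uniform measure on $\Sp$ satisfies $\mathrm{LSI}(d-1)$ \cite{Weissler,MW}.
\item[(b)] If $\nu$ satisfies $\mathrm{LSI}(k)$, then the probability density proportional to $e^V\nu$ satisfies $\mathrm{LSI}(ke^{\min V-\max V})$ \cite{HS}.
\item[(c)] If $\mathrm{Ric}-D^2V\ge k\,\mathrm{Id}$ with $k>0$, then the probability density proportional to $e^V$ satisfies $\mathrm{LSI}(k)$ \cite{BE}.
\end{itemize}

\begin{lemma}\label{lem-decay}
For all $t\ge0$ we have $\cH(\rho(t))\le e^{-2\kappa t}\,\cH(\rho_0)$.
\end{lemma}

\begin{proof}
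Take $V=u\cdot\omega$. By (a) and (b), $M_u$ satisfies $\mathrm{LSI}((d-1)e^{-2})$. Since $\mathrm{Ric}-D^2V=(d-2+u\cdot\omega)\mathrm{Id}$, it also satisfies $\mathrm{LSI}(d-3)$ when $d\ge4$. So $M_u$ satisfies $\mathrm{LSI}(\kappa)$. For $t\in[t_n,t_{n+1}]$, \eqref{reset} and \eqref{linear} now give
\[
\cH(\rho^\tau(t))\le H(\rho^\tau(t)\,|\,M_{u_n})\le e^{-2\kappa(t-t_n)}\,\cH(\rho^\tau(t_n)).
\]
Iterate, and let $\tau\to0$ using lower semicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm-converge}}
Write $J=J_{\rho(t)}$, $\Omega=\Omega_{\rho(t)}$ and $\eta(t)=\sqrt{2\cH(\rho_0)}\,e^{-\kappa t}$. Lemma \ref{lem-decay} and Pinsker's inequality give $\|\rho(t)-M_\Omega\|_{L^1}\le\eta(t)$. By \eqref{weak} and \eqref{Lomega},
\[
|J'|=\Big|\int(L_\Omega\omega)\,(\rho(t)-M_\Omega)\,d\omega\Big|\le d\,\eta(t).
\]
Hence $J$ has a limit $J_\infty$, and $|J-J_\infty|\le d\,\eta(t)/\kappa$. Moreover $|J-c\,\Omega|=|J-J_{M_\Omega}|\le\eta(t)$, so $|J_\infty|=c>0$. Put $\Omega_\infty=J_\infty/c$. From \eqref{reset} and \eqref{unit},
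\[
2H(\rho(t)\,|\,M_{\Omega_\infty})\le2\cH(\rho(t))+\frac{|J-J_\infty|^2}{c}\le\Big(1+\frac{d^2}{c\,\kappa^2}\Big)\eta(t)^2 .
\]
Pinsker's inequality gives the first bound of the theorem.

For the second, let $A=\int\rho_0\log\rho_0\,d\omega+1$. Then $A\ge1$ by Jensen's inequality, and $\cH(\rho_0)\le A$ because $Z\le e$. Thus $\sqrt{\cH(\rho_0)}\le A$. Finally $\kappa\ge2(d-2)/e^2$, since $d-1\ge2(d-2)$ for $d\le3$ and $d-3\ge(d-2)/2$ for $d\ge4$. \qed

\begin{remark}
Pinsker's inequality halves the exponent. The inequality $\mathrm{LSI}((d-2)/e^2)$ used in the arXiv version of \cite{FKM} therefore yields only half of the $L^1$ rate stated there. This is why we use both (a) and (c).
\end{remark}

\section{Uniqueness and Stability}\label{sec-unique}

\begin{lemma}\label{lem-flux}
Every weak solution with $J_{\rho_0}\ne0$ satisfies \eqref{flux}, and $t\mapsto\Omega_{\rho(t)}$ is smooth on $[0,\infty)$.
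\end{lemma}

\begin{proof}
Write $J=J_{\rho(t)}$ and $\Omega=\Omega_{\rho(t)}$. Up to the first zero of $J$, the direction $\Omega$ is continuous, so $J$ is $C^1$ by \eqref{weak}. There $|J|'=\Omega\cdot J'\ge-(d-1)|J|$ by \eqref{Lomega}. Hence $J$ has no zero and \eqref{flux} holds.

If $t\mapsto\int\varphi\,d\rho(t)$ is $C^k$ for every smooth $\varphi$, then $\Omega$ is $C^k$, and so is
\[
\frac d{dt}\int\varphi\,d\rho=\int\Delta\varphi\,d\rho+\Omega\cdot\int\nabla\varphi\,d\rho .
\]
Induction from $k=0$ gives smoothness.
\end{proof}

The next lemma contains all the geometry that we need. It does not require $\dist^2$ to be differentiable, so the cut locus causes no trouble.

\begin{lemma}\label{lem-two}
Let $f,g\in C^2(\Sp)$ and $a>0$. Suppose that $f(x)+g(y)-a\dist(x,y)^2$ attains its maximum at $(x,y)$, and let $\ell=\dist(x,y)$. Then for all $u,\bar u\in\Sp$,
\[
L_uf(x)+L_{\bar u}g(y)\le2a\big((3-d)\,\ell^2+|u-\bar u|\,\ell\big).
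\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\Sp$ be a minimizing geodesic from $x$ to $y$, and let $\Pi$ be a two-dimensional linear subspace containing it. Then $|\dot\gamma|=\ell$ and $\ddot\gamma=-\ell^2\gamma$. For a smooth family of curves $\gamma_s$ in $\Sp$ with $\gamma_0=\gamma$, put $E(s)=\int_0^1|\dot\gamma_s|^2$. We have $E(s)\ge\dist(\gamma_s(0),\gamma_s(1))^2$, with equality at $s=0$. Hence
\[
\Phi(s):=f(\gamma_s(0))+g(\gamma_s(1))-aE(s)
\]
is maximal at $s=0$.

Choose first a family whose endpoints have initial velocities $\mathbb P_{x^\perp}u$ and $\mathbb P_{y^\perp}\bar u$. The first variation formula and $\Phi'(0)=0$ give
\[
u\cdot\nabla f(x)+\bar u\cdot\nabla g(y)=2a\big(\bar u\cdot\dot\gamma(1)-u\cdot\dot\gamma(0)\big)\le2a\big(|u-\bar u|\,\ell+\ell^2\big),
\]
because $|\dot\gamma(1)-\dot\gamma(0)|\le\ell^2$.

Next consider $d-1$ families. The first rotates $\gamma$ by the angle $s$ in $\Pi$, and has $E$ constant. The others are $\gamma_s=(\cos s)\gamma+(\sin s)e_i$, where $e_1,\dots,e_{d-2}$ is an orthonormal basis of $\Pi^\perp$; they have $E(s)=\ell^2\cos^2s$. In these families each endpoint moves along a unit speed geodesic, and the $d-1$ initial velocities form an orthonormal basis of its tangent space. Summing the inequalities $\Phi''(0)\le0$, we find
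\[
\Delta f(x)+\Delta g(y)\le-2a(d-2)\,\ell^2 .
\]
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stable}}
Write $\Omega=\Omega_{\rho(t)}$ and $\bar\Omega=\Omega_{\bar\rho(t)}$, and set
\[
W(t)=W_2(\rho(t),\bar\rho(t)),\qquad m(t)=\big(|J_{\rho(t)}|\,|J_{\bar\rho(t)}|\big)^{-1/2}.
\]
Both functions are continuous, and $|\Omega-\bar\Omega|\le mW$ by \eqref{JW} and \eqref{unit}. Fix $T>0$ and define
\[
a(t)=\exp\Big(2(d-3)t-\int_0^tm\,ds\Big),\qquad b(t)=\int_t^Tm\,a\,W^2\,ds .
\]
Take smooth $f_T,g_T$ with $f_T(x)+g_T(y)\le a(T)\dist(x,y)^2$. By Lemma \ref{lem-flux} we may solve \eqref{backward} with $u=\Omega$ and final value $f_T$, and with $u=\bar\Omega$ and final value $g_T$. Call the solutions $f$ and $g$.

For $\varepsilon>0$ consider, on $[0,T]\times\Sp\times\Sp$,
\[
F(t,x,y)=f(t,x)+g(t,y)-a(t)\dist(x,y)^2-b(t)-\varepsilon(T-t).
\]
Suppose that $F$ attains its maximum at a point with $t<T$. There $\partial_tF\le0$. On the other hand, Lemma \ref{lem-two} and $2W\ell\le\ell^2+W^2$ give
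\[
L_\Omega f+L_{\bar\Omega}g\le a\big((2(3-d)+m)\,\ell^2+mW^2\big)=-a'\ell^2-b',
\]
so that $\partial_tF\ge\varepsilon$, a contradiction. The maximum is thus attained at $t=T$, where $F\le0$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{time0}
f(0,x)+g(0,y)\le\dist(x,y)^2+b(0).
\end{equation}

By \eqref{weak} and weak continuity, $\frac d{dt}\int f(t)\,d\rho(t)=\int(\partial_tf+L_\Omega f)\,d\rho(t)=0$, and likewise for $g$ and $\bar\rho$. Together with \eqref{time0} and \eqref{dual}, this gives
\[
\int f_T\,d\rho(T)+\int g_T\,d\bar\rho(T)=\int f(0)\,d\rho_0+\int g(0)\,d\bar\rho_0\le W(0)^2+b(0).
\]
Taking the supremum over $f_T,g_T$ and using \eqref{dual} again,
\[
a(T)W(T)^2\le W(0)^2+\int_0^Tm\,a\,W^2\,ds .
\]
Since $T$ is arbitrary, Gr\"onwall's lemma yields $a(t)W(t)^2\le W(0)^2\exp\int_0^tm\,ds$, which is \eqref{stab}.

If $W(0)\le|J_{\rho_0}|/16$, then $|J_{\bar\rho_0}|\ge\frac{15}{16}|J_{\rho_0}|$ by \eqref{JW}. For $t\le\frac1{2(d-1)}$, the bound \eqref{flux} then gives $m(t)\le\sqrt{16e/15}\,/|J_{\rho_0}|\le2/|J_{\rho_0}|$. Inserting this in \eqref{stab} proves the last assertion. \qed

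\subsection{Proof of the uniqueness in Theorem \ref{thm-exist}}
Apply \eqref{stab} with $\bar\rho_0=\rho_0$. The exponent is finite for every $t$ by Lemma \ref{lem-flux}, so $\rho(t)=\bar\rho(t)$. \qed

\end{document}
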